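\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\N}{\mathbb N}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cat}{{}^{\frown}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ques}[theo]{Question}

\title{A short proof of the dichotomy theorem for quotients of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ferenczi proved that every infinite dimensional Banach space has a quotient of a
subspace with an unconditional basis or with the restricted quotient hereditarily
indecomposable property. We give a short, self-contained proof. It consists in
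stabilizing one numerical quantity, the norm of a change of signs, and it requires
no game, no duality and no discretization of the blocks.
\end{abstract}

\section{Introduction}

An infinite dimensional Banach space is {\em hereditarily indecomposable} (HI) if no
two of its infinite dimensional closed subspaces form a topological direct sum. A
basis $(e_n)$ is {\em unconditional} if the maps $e_n\mapsto\pm e_n$ are uniformly
bounded; its even and odd vectors then span a direct sum, so the space is not HI.
Gowers and Maurey \cite{GM} constructed the first HI space, $X_{GM}$, and Gowers
\cite{G1,G2} showed that one of the two phenomena occurs inside every space.

\begin{theo}[Gowers]
An infinite dimensional Banach space contains either an unconditional basic sequence
or an HI subspace.
\end{theo}

Direct proofs of this theorem were given by Maurey \cite{M} and by Figiel,
Frankiewicz, Komorowski and Ryll-Nardzewski \cite{FFKR}; see also \cite{FK}. We give a
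proof of the same kind for its counterpart for quotients of subspaces.

\subsection{HI spaces and quotients}

The HI property is inherited by subspaces but not by quotients: Argyros and Felouzis
\cite{AF} obtained $\ell_p$, $1<p<\infty$, as a quotient of an HI space. A space all of
whose infinite dimensional quotients are HI is called {\em quotient hereditarily
indecomposable} (QHI). Ferenczi proved in \cite{F1} that $X_{GM}$ is QHI, and in
\cite{F2} he introduced a version of this property in which the kernels are adapted to
a basis.

\begin{defi}
Let $Y$ have a basis $(y_n)$. An {\em FDD-block subspace} of $Y$ is the closed span of
a sequence of subspaces $Z_j\subset[y_n:n\in E_j]$, possibly zero, where
$E_1<E_2<\cdots$ are finite intervals which partition $\N$. The space $Y$ has the
{\em restricted QHI property} if $Y/Z$ is HI for every FDD-block subspace $Z$ of
infinite codimension.
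\end{defi}

\subsection{The dichotomy and its proof}

The following is the main theorem of \cite{F2}.

\begin{theo}[Ferenczi]\label{main}
Every infinite dimensional Banach space has an infinite dimensional quotient of a
subspace $Y$ such that either

i) $Y$ has an unconditional basis, or

ii) $Y$ has a basis with respect to which it has the restricted QHI property.

\noindent The two cases exclude each other, and each of them occurs.
\end{theo}

We also recover the more precise form \cite[Theorem 20]{F2}, in which $Y$ is built from
successive blocks of a given basis; this is Theorem \ref{precise} below.

The proofs for subspaces do not carry over as they stand. A block sequence may skip an
interval of coordinates. For a quotient one has to say what is factored out on that
interval, and the norm depends on the answer. Blocks must therefore follow each other
without gaps, and a diagonal construction can meet only finitely many requirements at
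one place before it moves on. In \cite{F2}, which contains the only proof we know of,
this is handled by a net of blocks with six compatibility properties. A Gowers game
with signs is played on the net and analysed by combinatorial forcing. A further
diagonalization over the constant of unconditionality follows, and a perturbation
argument finally leads from the net back to arbitrary blocks.

Here we attach a number to each finite sequence of signed blocks. It measures how well
the corresponding change of signs can be continued by an alternating one. Compactness
of the orthogonal group allows us to stabilize all these numbers, with the blocks left
arbitrary. If the stabilized space fails ii), then one of the numbers is positive, and
we can add blocks one at a time so that it hardly decreases, whichever signs they
receive. This gives i).

The plan of stabilizing first, and then passing to one half of a direct sum for each
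choice of signs in turn, is Maurey's \cite{M}. Stabilization of numerical functions
was used for Gowers' dichotomy in \cite{FFKR}. From \cite{F2} we take the use of blocks
without gaps and of a stabilization carried out one endpoint at a time; Lemma
\ref{hump} is the standard argument also used in \cite[Proposition 4]{F2}. What is new
is the choice of the quantity to be stabilized, together with its treatment in Lemmas
\ref{compact} and \ref{extend}. Apart from the example $X_{GM}$, the proof quotes only
two textbook facts: the existence of basic sequences and the principle of small
perturbations.

\section{Proof of the theorem}

Every infinite dimensional Banach space contains a basic sequence
\cite[Theorem 1.a.5]{LT}, and i) and ii) are unaffected by equivalent renorming. So we
fix a space $X$ with a monotone basis $(e_i)_{i\geq1}$: the projections $P_N$ onto
$[e_i:i\leq N]$ have norm one. We write $X_I=[e_i:i\in I]$, and $d(x,G)$ for the
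distance from $x$ to $G$.

\subsection{Chains of blocks}

A {\em block} is a triple $(I,G,F)$, where $I\subset\N$ is a finite interval,
$G\subset F\subset X_I$ are subspaces, and $\dim F/G=1$. It {\em starts} at $\min I$
and {\em ends} at $\max I$. A {\em chain} is a finite or infinite sequence of blocks
$\cY=(I_n,G_n,F_n)_n$ with $\min I_{n+1}=\max I_n+1$. The integers $\max I_n$ are its
{\em cuts}, and we put $G_\cY=\sum_nG_n$ and $F_\cY=\sum_nF_n$ (algebraic sums). An
{\em $N$-chain} is an infinite chain starting at $N+1$.

We say that $(I,G,F)$ is a {\em block of} $\cY$ if, for some finite interval $J$,
$$I=\bigcup_{n\in J}I_n\qquad\text{and}\qquad
\sum_{n\in J}G_n\subset G\subset F\subset\sum_{n\in J}F_n.$$
We write $\cZ\leq\cY$ if each term of $\cZ$ is a block of $\cY$. Every block of $\cZ$
is then a block of $\cY$, so the relation $\leq$ is transitive.

A $0$-chain $\cY$ defines the quotient of a subspace
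$[\cY]=\overline{F_\cY}/\overline{G_\cY}$. If $N$ is a cut, then $P_N$ leaves $F_\cY$
and $G_\cY$ invariant. Hence it induces a projection of norm at most one on $[\cY]$,
and
\begin{equation}\label{local}
d(x,G_\cY)=d(x,P_NG_\cY)\qquad\text{for } x\in X_{[1,N]}.
\end{equation}
It follows that the classes $y_n$ of any vectors $f_n\in F_n\setminus G_n$ are nonzero
and form a monotone basis of $[\cY]$. We always equip $[\cY]$ with this basis, which is
unique up to scalar factors. By (\ref{local}), the norm on the span of its first $k$
vectors depends only on the first $k$ terms of $\cY$.

\subsection{Changes of signs}

An {\em $N$-state} is a finite chain, starting at $1$ and ending at $N$, with a sign
$\pm1$ attached to each term. The empty sequence is the only $0$-state.

Let $s$ be an $N$-state and $\cW$ an $N$-chain, and give the $n$-th term of $\cW$ the
sign $(-1)^n$. The concatenation $s\cat\cW$ is then a $0$-chain with signs. Put
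$F=F_{s\cat\cW}$ and $G=G_{s\cat\cW}$, and let $D$ be the linear map on finitely
supported vectors which multiplies the coordinates in each interval of $s\cat\cW$ by
the sign of that term.

\begin{defi}
We denote by $\alpha(s,\cW)$ the largest $\alpha\geq0$ such that
\begin{equation}\label{alpha}
\alpha\,d(Dx,G)\leq\norm{x}\qquad\text{for all } x\in F.
\end{equation}
If $\cY$ is an infinite chain with a term starting at $N+1$, we put
$$a(s,\cY)=\sup\{\alpha(s,\cW):\ \cW\leq\cY \text{ is an $N$-chain}\}.$$
\end{defi}

Since $DG=G$, one may replace $\norm{x}$ by $d(x,G)$ in (\ref{alpha}). Thus
$\alpha(s,\cW)\in[0,1]$ is the reciprocal of the norm of the change of signs on the
basis of $[s\cat\cW]$, and it is zero if that map is unbounded. Note that $a(s,\cY)$
can only decrease when $\cY$ decreases.

\begin{lemm}\label{hump}
If $\cY$ is a $0$-chain and $[\cY]$ fails the restricted QHI property, then
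$\alpha(\emptyset,\cW)>0$ for some $0$-chain $\cW\leq\cY$.
\end{lemm}

\begin{proof}
Write $\cY=(I_n,G_n,F_n)_n$. There is an FDD-block subspace $Z$, spanned by spaces
$Z_j\subset[y_n:n\in E_j]$, such that $[\cY]/Z$ contains a topological direct sum
$U\oplus V$ of infinite dimensional closed subspaces. Put
$I'_j=\bigcup_{n\in E_j}I_n$ and $F'_j=\sum_{n\in E_j}F_n$, and let $G'_j$ be the space
of vectors of $F'_j$ whose class lies in $Z_j$. Then
$[\cY]/Z=\overline{F_\cY}/\overline{\sum_jG'_j}$, and the images of the $F'_j$, some of
which may be zero, form a monotone finite dimensional decomposition of this space.

Both $U$ and $V$ contain unit vectors whose first $m$ coordinates in this decomposition
vanish, for any $m$. Choosing such vectors alternately and truncating them, we obtain
$u_n$, in $U$ for even $n$ and in $V$ for odd $n$, and successive finitely supported
unit vectors $w_n$, with $\sum_n\norm{u_n-w_n}<1/2$. Since $(w_n)$ is a normalized
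monotone basic sequence, this inequality makes $(u_n)$ a basic sequence equivalent to
it \cite[Proposition 1.a.9]{LT}. The map $u_n\mapsto(-1)^nu_n$ is bounded because
$U+V$ is direct, and so the map $w_n\mapsto(-1)^nw_n$ is bounded too.

Partition $\N$ into intervals $J_1<J_2<\cdots$ such that $w_n$ is the class of some
$h_n\in\sum_{j\in J_n}F'_j$, and put $H_n=\sum_{j\in J_n}G'_j$. The blocks
$(\bigcup_{j\in J_n}I'_j,\,H_n,\,H_n+[h_n])$ form a $0$-chain $\cW\leq\cY$, and $[\cW]$
is the subspace of $[\cY]/Z$ with basis $(w_n)$. Hence $\alpha(\emptyset,\cW)>0$.
\end{proof}

\subsection{Stabilization}

\begin{lemm}\label{compact}
Let $N\geq1$ and $\eta>0$. There is a finite set $S$ of $N$-states such that, for every
$N$-state $s$, some $s'\in S$ satisfies $|\alpha(s,\cW)-\alpha(s',\cW)|\leq\eta$ for all
$N$-chains $\cW$.
\end{lemm}

\begin{proof}
There are finitely many possibilities for the intervals $I_n$, the signs and the
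dimensions of the $G_n$, so we may consider only states for which these data are fixed.
Let $K$ be the compact group of operators on $X$ which fix $e_i$ for $i>N$ and act on
each $X_{I_n}$ by an orthogonal matrix in the basis $(e_i)_{i\in I_n}$. It acts
transitively on the states under consideration.

Each $R\in K$ commutes with $D$ and carries the spaces $F,G$ of $s\cat\cW$ onto those
of $(Rs)\cat\cW$. For $x\in F$,
$$\alpha(s,\cW)\,d(DRx,RG)\leq\norm{R}\norm{x}\leq\norm{R}\norm{R^{-1}}\norm{Rx},$$
so $\alpha(s,\cW)\leq\norm{R}\norm{R^{-1}}\alpha(Rs,\cW)$. The same holds with $s$ and
$Rs$ exchanged. As $\alpha\leq1$, the two numbers differ by at most $\eta$ when $R$
lies in the open neighbourhood $O=\{R\in K:\norm{R}\norm{R^{-1}}<1+\eta\}$ of the
identity. Cover $K$ by translates $OR_1,\dots,OR_m$, fix one state $s_0$, and take
$S=\{R_1s_0,\dots,R_ms_0\}$.
\end{proof}

\begin{lemm}\label{stable}
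There is a $0$-chain $\cY$ such that
\begin{equation}\label{stab}
a(s,\cT)>a(s,\cY)-2^{-N}
\end{equation}
for every cut $N$ of $\cY$, every $N$-state $s$ and every $N$-chain $\cT\leq\cY$.
\end{lemm}

\begin{proof}
We first work with a fixed $N\geq1$. Call an $N$-chain $\cU$ {\em stable} if
$a(s,\cT)>a(s,\cU)-2^{-N}$ for all $N$-states $s$ and all $N$-chains $\cT\leq\cU$. We
claim that below any $N$-chain $\cV$ there is a stable one. Take $S$ from Lemma
\ref{compact} with $\eta=2^{-N}/3$, and choose an $N$-chain $\cU\leq\cV$ for which
$\sum_{s'\in S}a(s',\cU)$ exceeds its infimum over such chains by less than $\eta$. On
passing to $\cT\leq\cU$, no term of this sum increases, so each decreases by less than
$\eta$. For any $s$, with $s'$ as in Lemma \ref{compact}, we obtain
$$a(s,\cT)\geq a(s',\cT)-\eta>a(s',\cU)-2\eta\geq a(s,\cU)-3\eta,$$
which proves the claim.

Now let $\cU_0=(\{i\},\{0\},[e_i])_{i\geq1}$. Given $\cU_{k-1}$, let $b_k$ be its first
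term, ending at $N_k$, and let $\cU_k$ be a stable $N_k$-chain below the chain of its
remaining terms. Put $\cY=(b_k)_{k\geq1}$. Then $(b_j)_{j>k}\leq\cU_k$, so every
$N_k$-chain $\cT\leq\cY$ satisfies $\cT\leq\cU_k$. Therefore, for every $N_k$-state $s$,
$$a(s,\cY)\leq a(s,\cU_k)<a(s,\cT)+2^{-N_k}.\qedhere$$
\end{proof}

\subsection{The dichotomy for chains}

Fix $\cY$ as in Lemma \ref{stable}, and write $a(s)$ for $a(s,\cY)$.

\begin{lemm}\label{extend}
Let $N$ be a cut of $\cY$ and $S$ a finite set of $N$-states. There is a block $b$ of
$\cY$, starting at $N+1$, such that
$$a(s\cat(b,\theta))>a(s)-2^{-N}\qquad\text{for all $s\in S$ and $\theta=\pm1$}.$$
\end{lemm}

\begin{proof}
For an $N$-chain $\cW=(I_n,G_n,F_n)_n$ and a sign $\theta$, let $\cW^\theta\leq\cW$ be
the $N$-chain whose $n$-th term is
$$(I_{2n-1}\cup I_{2n},\ \ G_{2n-1}+G_{2n},\ \ G_{2n-1}+G_{2n}+F_p),$$
where $p\in\{2n-1,2n\}$ is chosen so that $(-1)^p=\theta$. In other words, we keep the
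basis vectors of sign $\theta$.

List $S\times\{-1,1\}$ as $(s_j,\theta_j)_{1\leq j\leq m}$, and let $\cT_0$ be the part
of $\cY$ after $N$. For $j=1,\dots,m$, use (\ref{stab}) to choose an $N$-chain
$\cW_j\leq\cT_{j-1}$ with $\alpha(s_j,\cW_j)>a(s_j)-2^{-N}$, and put
$\cT_j=\cW_j^{\theta_j}$. Let $b$ be the first term of $\cT_m$. It is a block of every
$\cT_j$.

Fix $j$ and drop it from the notation. Since $b$ is a block of $\cW^\theta$, it covers
the first $2r$ intervals of $\cW$ for some $r$. Let $\cW'$ consist of the remaining
terms of $\cW$, and let $s'=s\cat(b,\theta)$. Denote by $F,G,D$ the objects associated
with $(s,\cW)$, and by $F',G',D'$ those associated with $(s',\cW')$. Then $F'\subset F$
and $G'\supset G$. Moreover $D'x-Dx\in G$ for all $x\in F'$. Indeed, $D$ and $D'$ agree
outside the interval of $b$, because $2r$ is even. On that interval $D'$ multiplies by
$\theta$, and a vector of $F'$ supported there belongs to
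$G+\sum_{(-1)^p=\theta}F_p$, where $D$ multiplies by $\theta$ modulo $G$. Consequently
$$d(D'x,G')\leq d(D'x,G)=d(Dx,G)\qquad\text{for all } x\in F',$$
and (\ref{alpha}) gives $a(s')\geq\alpha(s',\cW')\geq\alpha(s,\cW)>a(s)-2^{-N}$.
\end{proof}

\begin{theo}\label{precise}
There is a $0$-chain $\cZ$ in $X$ such that the basis of $[\cZ]$ is unconditional or
$[\cZ]$ has the restricted QHI property.
\end{theo}

\begin{proof}
If $[\cY]$ has the restricted QHI property, take $\cZ=\cY$. Otherwise Lemma \ref{hump}
gives a $0$-chain $\cW\leq\cY$ with $c=\alpha(\emptyset,\cW)>0$. Choose $r$ so large
that the $2r$-th cut $N_0$ of $\cW$ satisfies $2^{1-N_0}<c/2$. Let $s_0$ be the state
formed by the first $2r$ terms of $\cW$, with the signs $(-1)^n$. The remaining terms
of $\cW$ show that $a(s_0)\geq c$.

We define blocks $b_1,b_2,\dots$ of $\cY$, ending at $N_1<N_2<\cdots$, by induction:
$b_{k+1}$ is given by Lemma \ref{extend} applied to the $2^k$ states
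$$s=s_0\cat(b_1,\theta_1)\cat\cdots\cat(b_k,\theta_k),\qquad
\theta_1,\dots,\theta_k=\pm1.$$
All these states, for all $k$, satisfy $a(s)\geq c-\sum_{j\geq0}2^{-N_j}>c/2$.

Let $\cZ$ consist of the blocks of $s_0$ followed by $b_1,b_2,\dots$, and let $(z_n)$ be
the basis of $[\cZ]$. For $s$ as above, choose an $N_k$-chain $\cV$ with
$\alpha(s,\cV)>c/2$. The change of signs on $[s\cat\cV]$ has norm less than $2/c$, and
by (\ref{local}) the spaces $[s\cat\cV]$ and $[\cZ]$ induce the same norm on their
first $2r+k$ basis vectors. Hence, for all scalars $\lambda_n$,
$$\Big\|\sum_{n=1}^k\theta_n\lambda_nz_{2r+n}\Big\|\leq
\frac2c\,\Big\|\sum_{n=1}^k\lambda_nz_{2r+n}\Big\|.$$
As $k$ and the signs are arbitrary, $(z_n)_{n>2r}$ is unconditional, and so is
$(z_n)_{n\geq1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{precise} provides $Y$. A space satisfying ii) is HI, as one sees by taking
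$Z=\{0\}$, so it has no unconditional basis. The space $\ell_2$ satisfies i), and
$X_{GM}$ satisfies ii) because it is QHI \cite{F1}.
\end{proof}

\section{Remarks and open questions}

\begin{rema}
In \cite{F2}, case ii) is reached through a formally stronger statement: a certain
angle, defined with vectors and functionals, vanishes between any two infinite
dimensional blockings with the same partition. This follows from ii), so nothing has
been lost. After grouping the blocks of \cite{F2} and shrinking them to dimension one,
we are given $0$-chains $\cU,\cV\leq\cY$ with the same intervals, where $[\cY]$ has the
restricted QHI property. Let $\cW$ take its even terms from $\cU$ and its odd terms
from $\cV$. Then $[\cW]$ is a subspace of a quotient of $[\cY]$ by an FDD-block
subspace, so it is HI and $\alpha(\emptyset,\cW)=0$. Given $\epsilon>0$, there are
therefore $u\in F_\cU$ and $v\in F_\cV$, supported on the even and on the odd intervals
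respectively, with $\norm{u-v}<\epsilon\,d(u+v,G_\cW)$. By the Hahn--Banach theorem and
monotonicity, this distance is the value at $u+v$ of a finitely supported functional of
norm one which vanishes on $G_\cW$. Write it as $u^*-v^*$, with $u^*$ supported on the
even intervals and $v^*$ on the odd ones. Then $u^*\in G_\cU^\perp$,
$v^*\in G_\cV^\perp$, $u^*(v)=v^*(u)=0$, and
$$\norm{u-v}\norm{u^*-v^*}<\epsilon\,|u^*(u)-v^*(v)|,$$
which is the required statement.
\end{rema}

\begin{rema}
We have used real scalars. The proof of Theorem \ref{precise} holds for complex scalars
as well, with unitary matrices in Lemma \ref{compact}.
\end{rema}

\begin{ques}[{\cite[Question 22]{F2}}]
Does Theorem \ref{main} remain true with ``QHI'' in place of ``restricted QHI''?

Our argument does not decide this. It relies on the fact that, at each cut, the kernel
$G_\cW$ splits into a tail and a finite dimensional part, the latter ranging over a
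compact set. An arbitrary kernel need not split at any place.
\end{ques}

\end{document}
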